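\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Undecidability of inert top cell attachments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether the top cell attachment of a simply connected closed manifold is inert. This holds integrally in each dimension $n\geq 122$, and at any prime $p$ in each dimension above a linear function of $p$, even for Euclidean hypersurfaces of one fixed rational homotopy type. Hence the Halperin-Lemaire criterion for rational inertness has no effective integral counterpart.
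\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $M$ be a simply connected closed $n$-manifold and let $M_0$ be the complement of an open disk. There is a homotopy cofibration
\[
S^{n-1}\stackrel{h_M}{\longrightarrow} M_0\stackrel{i_M}{\longrightarrow} M,
\]
and $h_M$ is {\it inert} if $\Omega i_M$ has a right homotopy inverse. The rational form of this notion goes back to F\'{e}lix-Halperin-Thomas \cite{FHT82}. For top cells it was settled by Halperin-Lemaire \cite{HL87}: the map $h_M$ is rationally inert exactly when $H^\ast(M;\Q)$ needs at least two algebra generators. The integral notion is due to Theriault \cite{The24a}. Much of its interest comes from the decomposition $\Omega M_0\simeq \Omega M\times\Omega(\Omega M\ltimes S^{n-1})$ that it implies \cite{BT22}.

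The search for an integral counterpart of the Halperin-Lemaire theorem has produced many sufficient conditions. Beben-Theriault \cite{BT14, BT22} treated highly connected manifolds, and Theriault \cite{The24b} treated those that retract onto a bottom sphere. Huang \cite{Hua24} transferred inertness along nonzero degree maps, fibrations and certain surgeries, and asked for a local refinement of the rational theorem. Results at large primes were obtained by Theriault \cite{The24b} and by Basu-Chenery-Huang-Stanton-Theriault \cite{BCHST26}. Huang \cite{Hua26} also asked whether the rational condition is already sufficient over the integers. It is not, since $SU(3)$ is a counterexample \cite{BCHST26}. This leaves the basic problem of the subject: to determine which manifolds have an inert top cell attachment.

In this paper, we show that this problem has no effective solution.

\medskip
\noindent{\bf Conventions.}
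\begin{itemize}
\item Spaces are pointed, compactly generated and of $CW$ homotopy type. We write $X_+$ for $X$ with a disjoint basepoint, and $DX$ for the Spanier-Whitehead dual of a finite complex $X$.
\item A prime $p$ is fixed. Put $q=2p-2$ if $p$ is odd and $q=8$ if $p=2$.
\item The map $h_M$ is {\it inert at $p$} if it is inert after localization at $p$.
\item The map $\Omega i_M$ has a {\it section over the $t$-skeleton} if the inclusion of the $t$-skeleton of $\Omega M$ lifts to $\Omega M_0$ up to homotopy.
\item Turing machines are started on the blank tape. A manifold is given to an algorithm by a triangulation.
\end{itemize}

\medskip
\noindent{\bf Inertness and the halting problem.}
Our main theorem turns a machine into a manifold.

\begin{theorem}\label{mainthm}
Let $p$ be a prime and let $n\geq 28q+10$. There is an algorithm that assigns to each Turing machine $\mathsf{T}$ a triangulated simply connected closed $n$-manifold $M=M(\mathsf{T})$, homeomorphic to a smooth hypersurface of $\mathbb{R}^{n+1}$, such that the following hold:
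\begin{itemize}
\item[(1).] if $\mathsf{T}$ does not halt, then $h_M$ is inert;
\item[(2).] if $\mathsf{T}$ halts, then $h_M$ is not inert at $p$, and even $\Sigma^\infty\Omega i_M$ has no right homotopy inverse at $p$;
\item[(3).] if $\mathsf{T}$ runs for at least $t$ steps, then $\Omega i_M$ has a section over the $t$-skeleton;
\item[(4).] for every $\mathsf{T}$, the map $h_M$ is inert after localization away from $p$, and $M$ has the rational homotopy type of
\[
\mathop{\#}_{i=3}^{6}\ \mathop{\#}_{p}\ (S^{iq+3}\times S^{n-iq-3}).
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{undeccor}
For simply connected closed smooth manifolds of a fixed dimension $n$, the following hold:
\begin{itemize}
\item[(1).] if $n\geq 122$, no algorithm decides whether $h_M$ is inert;
\item[(2).] if $n\geq 28q+10$, no algorithm decides whether $h_M$ is inert at $p$.
\end{itemize}
\end{corollary}

Thus no effective test on the cohomology ring, the Steenrod operations, or any other computable invariant characterizes inertness.

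The range of primes in Corollary \ref{undeccor} has the right order of magnitude. Consider the simply connected $n$-manifolds whose first nonzero reduced homology group is infinite and lies in an odd degree less than $n$. For these, $h_M$ is inert at every prime $p>n/2$ by \cite{The24b} (see \cite[Theorem 1.1 (1)]{BCHST26}). Our manifolds belong to this class, so on the same class the question is undecidable at every odd prime $p\leq n/56$. In particular, the linear bound requested in \cite[Problem 15.4]{Hua24} cannot be made sublinear, and no other effective criterion works above a sublinear bound. The problem on complements of submanifolds \cite[Problem 15.8]{Hua24} is undecidable already for the complement of a point.

The theorem also shows that inertness may fail very late.

\begin{corollary}\label{latecor}
Let $n\geq 122$. For simply connected closed smooth $n$-manifolds, the following hold:
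\begin{itemize}
\item[(1).] for every computable function $f$ there is such a manifold, triangulated with some number $N$ of simplices, for which $\Omega i_M$ has a section over the $f(N)$-skeleton but $h_M$ is not inert;
\item[(2).] if ZFC is consistent, there is an explicitly triangulated such manifold for which the statement that $h_M$ is inert is true but not provable in ZFC.
\end{itemize}
\end{corollary}

\medskip
\noindent{\bf Inertness via a looped sphere.}
Part (1) of Theorem \ref{mainthm} requires a sufficient condition that is imposed on the loop space only.

\begin{theorem}\label{spherethmintro}
Let $M$ be a simply connected closed smooth $n$-manifold, and let $S^a\subset M$ be a smoothly embedded sphere with $2\leq a\leq n-2$. If $\Omega S^a\to\Omega M$ has a left homotopy inverse, then $h_M$ is inert.
\end{theorem}

For smooth manifolds, this should be compared with \cite[Theorem 1.1]{The24b}, where $M$ itself is required to retract onto a bottom sphere. Our proof is related to the coaction argument used there.

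\medskip
\noindent{\bf Non-inertness via traces.}
The manifold $M(\mathsf{T})$ is the boundary of a regular neighborhood of a finite complex $X$. This complex consists of a wedge of $4p$ spheres together with $p$-torsion cells that record the instructions of $\mathsf{T}$. The whole computation of $\mathsf{T}$ appears in a homotopy fibre associated to $X$, as a chain of Moore spaces joined by Adams maps. If the chain is infinite, it retracts onto the spheres and Theorem \ref{spherethmintro} applies. If the machine halts, the chain is coned off at its far end, and this ties the spheres together in $K$-theory. A right inverse of $\Omega i_M$ would then give four matrices whose traces are divisible by $p$ and add up, with signs, to $1$.

Undecidability in simply connected homotopy theory is known from the work of Anick \cite{Ani85} on rational loop homology, and of \v{C}adek-Kr\v{c}\'{a}l-Matou\v{s}ek-Vok\v{r}\'{\i}nek-Wagner \cite{CKMVW14} and Manin \cite{Man20} on extension problems. Those arguments encode Diophantine equations in rational homotopy data, whereas the rational homotopy type in Theorem \ref{mainthm} is constant. We borrow from Anick the idea of hiding an unbounded computation in the loop space of a finite complex, from Bennett \cite{Ben73} the use of a history tape, and from Gelfand-Ponomarev \cite{GP72} an indecomposable configuration of four subspaces. The link between splittings and traces is familiar in modular representation theory \cite{BC86}.

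\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec: sphere} proves Theorem \ref{spherethmintro}. Section \ref{sec: trace} constructs a complex with vanishing traces, and Section \ref{sec: boundary} turns it into an obstruction to inertness. Section \ref{sec: machine} builds the complex $X$ from a machine. Section \ref{sec: proof} proves Theorem \ref{mainthm} and its corollaries. Section \ref{sec: prob} lists three open problems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Looped spheres}
\label{sec: sphere}

In this section, we prove Theorem \ref{spherethmintro}. It is the case $\ell=\infty$ of the following statement, where the $\infty$-skeleton means the whole space.

\begin{theorem}\label{spherethm}
Let $M$ be a simply connected closed smooth $n$-manifold, and let $S\subset M$ be a smoothly embedded $a$-sphere with $2\leq a\leq n-2$. Let $2\leq\ell\leq\infty$. Suppose that there is a map $\rho:\Omega M\to R$ to a connected space such that the composite $\Omega S\to\Omega M\to R$ induces isomorphisms on $\pi_j$ for $j\leq \ell$. Then $\Omega i_M$ has a section over the $(\ell-1)$-skeleton.

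For $\ell=\infty$, the same is true with the hypothesis and the conclusion localized at a set of primes.
\end{theorem}

\begin{proof}
Put $c=n-a$ and $G=\Omega M$. Let $\nu$ be a closed tubular neighborhood of $S$, and let $C$ be the closure of its complement. If $D_-$ is a hemisphere of $S$, we may take
\[
M_0=C\cup \nu|_{D_-}.
\]
Choose the basepoint in $C$. For $A\subseteq M$, let $F_A$ be the preimage of $A$ under the path fibration of $M$. Then $F_M$ is contractible, and $F:=F_{M_0}$ is the homotopy fibre of $i_M$. There are homotopy fibrations
\[
\Omega M_0\stackrel{\Omega i_M}{\longrightarrow} G\stackrel{\partial}{\longrightarrow} F,
\qquad
\Omega S\longrightarrow G\stackrel{\iota}{\longrightarrow} F_S,
\]
and $\partial$ factors through $F_C$. We must show that $\partial$ is null homotopic on the $(\ell-1)$-skeleton.

By hypothesis, $0\to\pi_j(\Omega S)\to\pi_j(G)\to\pi_j(F_S)\to 0$ is exact for $j\leq\ell$ and is split by $\rho$. Hence $(\iota,\rho):G\to F_S\times R$ is $\ell$-connected. It follows that the inclusion of the $\ell$-skeleton $K$ of $F_S$ lifts to a map $\sigma:K\to G$. In degrees less than $\ell$ the homomorphism $\sigma_\ast$ is a right inverse of $\iota_\ast$ on homology.

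The path fibration is trivial over the contractible set $\nu|_{D_-}$, so there is a homotopy cofibration
\[
F_C\longrightarrow F\stackrel{\kappa}{\longrightarrow} G_+\wedge S^c.
\]
Excision and the Thom isomorphism give $H_j(F_M,F_C)\cong H_{j-c}(F_S)$, and identify $H_j(F,F_C)\to H_j(F_M,F_C)$ with $\iota_\ast$. Since $F_M$ is contractible, the exact sequence of the triple $(F_M,F,F_C)$ becomes
\[
H_{j+1-c}(G)\stackrel{\iota_\ast}{\to}H_{j+1-c}(F_S)\to \widetilde H_j(F)\stackrel{\kappa_\ast}{\to}H_{j-c}(G)\stackrel{\iota_\ast}{\to}H_{j-c}(F_S).
\]
As $c\geq 2$, the map $\kappa_\ast$ is an isomorphism onto $\ker\iota_\ast$ for $j\leq\ell$.

Let $Z$ be the homotopy cofibre of $\sigma_+\wedge 1:K_+\wedge S^c\to G_+\wedge S^c$. For $j\leq \ell$, the group $\widetilde H_j(Z)$ is the cokernel of $\sigma_\ast$ in degree $j-c$, and $\ker\iota_\ast$ maps isomorphically onto it. Thus the composite $F\to G_+\wedge S^c\to Z$ is a homology isomorphism in degrees at most $\ell$. Both $F$ and $Z$ are simply connected, so this composite is $\ell$-connected. It is null homotopic on $F_C$, and hence after composing with $\partial$. Therefore $\partial$ is null homotopic on the $(\ell-1)$-skeleton.

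For the local statement, localize the simple spaces $G$, $F_S$ and $F$, and repeat the argument with localized homology.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A complex with vanishing traces}
\label{sec: trace}

In this section, we attach Moore spaces to a wedge of spheres so as to force certain traces to vanish modulo $p$. The construction depends only on $p$.

Let $V=V_0\oplus V_1\oplus V_2\oplus V_3$ with each $V_i=\Z^p$. A bar denotes reduction modulo $p$. Let $J$ be the nilpotent Jordan block of size $p$, and define
\[
U=\{(x,\ y,\ x+y,\ x+Jy)\mid x,y\in(\Z/p)^p\}\subset\overline V.
\]

\begin{lemma}\label{linlemma}
We have $U\cap\overline V_i=0$ for each $i$. If endomorphisms $A_i$ of $\overline V_i$ are such that $A_0\oplus A_1\oplus A_2\oplus A_3$ preserves $U$, then $\tr A_i=0$ for each $i$.
\end{lemma}

\begin{proof}
If three of the four coordinates of a vector of $U$ vanish, then $x=y=0$. This proves the first claim. For the second, the vectors with $y=0$ give $A_0=A_2=A_3$, and those with $x=0$ give $A_1=A_2$ and $A_3J=JA_1$. So all the $A_i$ equal one matrix commuting with $J$. Such a matrix is a polynomial in $J$, and its $p$ diagonal entries are equal.
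\end{proof}

Write $P^m=S^{m-1}\cup_p e^m$. By Adams \cite[Section 12]{Ada66}, there is a stable map $v:P^{m+q}\to P^m$ inducing an isomorphism in complex $K$-theory, and hence in $K_\ast(-;\Z/p)$. By the Freudenthal theorem it is realized by a map of spaces for $m=3q$. We write $v$ for every suspension of this map and for wedges of such suspensions, and $v^j$ for a $j$-fold composite. Put
\[
\Lambda=\bigvee_{i=0}^{3}\ \bigvee_{p} S^{(6-i)q},\qquad Q=\bigvee_{2p}P^{6q}.
\]
Identify $V_i$ with $H_{(6-i)q}(\Lambda;\Z)$. The Chern character identifies $\widetilde K_0(\Lambda)$ with $V$ and $\widetilde K^0(\Lambda)$ with $V^\ast=\operatorname{Hom}(V,\Z)$. Also, $\widetilde K_0(\Lambda;\Z/p)=\overline V$.

Fix a generator $z$ of $\widetilde K_0(P^{6q};\Z/p)\cong\Z/p$. For $0\leq i\leq 3$, the composite
\[
P^{6q}\stackrel{v^i}{\longrightarrow}P^{(6-i)q}\stackrel{\rm pinch}{\longrightarrow}S^{(6-i)q}
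\]
sends $z$ to a generator. Taking sums of such maps, we see that every vector of $\overline V$ is the image of $z$ under some map $P^{6q}\to\Lambda$. Doing this for a basis of $U$ gives a cellular map $\alpha:Q\to\Lambda$ with
\[
\alpha_\ast\widetilde K_0(Q;\Z/p)=U.
\]
Define
\[
Y=\Lambda\cup_\alpha CQ.
\]
The inclusion $\Lambda\to Y$ identifies $\widetilde H_\ast(Y;\Q)$ with $V\otimes\Q$. So a $p$-local stable map $\lambda:\Lambda\to Y$ induces an endomorphism $A=\bigoplus A_i$ of $\bigoplus V_i\otimes\Q$.

\begin{proposition}\label{traceprop}
Let $\lambda:\Lambda\to Y$ be a $p$-local stable map. If $\lambda\circ\alpha\circ v^m$ is stably null homotopic for some $m\geq 0$, then $\tr A_i\in p\Z_{(p)}$ for each $i$.
\end{proposition}

\begin{proof}
Let $\phi\in V^\ast$ satisfy $\overline\phi(U)=0$. The Kronecker pairing
\[
\widetilde K^0(Q)\otimes\widetilde K_0(Q;\Z/p)\longrightarrow\Z/p
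\]
is perfect, as one sees by pinching to the top cells. Hence $\alpha^\ast\phi=0$, and $\phi$ extends to a class $\widehat\phi\in\widetilde K^0(Y)$. By naturality of the Chern character,
\begin{equation}\label{inteq}
\phi(Ax)=\langle\widehat\phi,\lambda_\ast x\rangle\in\Z_{(p)}\qquad\text{for all } x\in V.
\end{equation}
Since $U\cap\overline V_i=0$, every element of $V_i^\ast$ is the restriction of such a $\phi$. Taking $x\in V_i$ in \eqref{inteq}, we find that $A_i$ has entries in $\Z_{(p)}$.

As $v$ is a $K$-theory equivalence, $\lambda\circ\alpha$ is zero on $\widetilde K_0(-;\Z/p)$. So if $\overline x\in U$, the reduction of $\lambda_\ast x$ is zero, and the number \eqref{inteq} is divisible by $p$. This holds for all $\phi$ with $\overline\phi(U)=0$. Therefore $\overline A$ preserves $U$, and Lemma \ref{linlemma} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
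\section{An obstruction to inertness}
\label{sec: boundary}

In this section, we use Poincar\'{e} duality to convert Proposition \ref{traceprop} into a criterion for non-inertness. Put $k=14q+4$, so that $2k+2=28q+10$.

\begin{definition}\label{admdef}
A finite complex $X$ is {\it admissible} if it is $(3q+2)$-connected, has dimension at most $k$, and is the reduced double mapping cylinder of a diagram
\[
\Sigma^3\Lambda\stackrel{\Sigma^3\alpha}{\longleftarrow}\Sigma^3Q\longrightarrow X'
\]
with $\widetilde H_\ast(X';\Z[1/p])=0$. We denote the inclusion $\Sigma^3\Lambda\to X$ by $g$.
\end{definition}

For such a complex, $X/X'\simeq\Sigma^3Y$, and $g$ is an equivalence away from $p$. Throughout this section $X$ is admissible, and $M$ is a closed smooth stably parallelizable manifold of dimension $n\geq 2k+2$ with an $(n-k)$-connected map $r:M\to X$.

Let $y_1,\ldots,y_{4p}$ be the basis of $\widetilde H_\ast(\Sigma^3Y;\Q)$ given by the spheres of $\Sigma^3\Lambda$, and let $u_1,\ldots,u_{4p}$ be the dual basis in cohomology. Let $y'_j$ be the rational homology class of $\Sigma^nD(\Sigma^3Y)$ that corresponds to $u_j$. Its degree is $n-|y_j|$.

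\begin{lemma}\label{duallemma}
There are a finite suspension $Y'$, a stable equivalence $\Sigma^nD(\Sigma^3Y)\simeq\Sigma Y'$, and maps $s:X\to M_0$ and $g':\Sigma Y'\to M_0$ such that the following hold:
\begin{itemize}
\item[(1).] $r\circ s\simeq 1_X$;
\item[(2).] $(s\circ g,\,g'):\Sigma^3\Lambda\vee\Sigma Y'\to M_0$ is a rational equivalence;
\item[(3).] regarding $y_j$ and $y'_j$ as rational homotopy classes, we have
\[
h_M=\sum_{j}\pm[y_j,y_j']\in\pi_{n-1}(M_0)\otimes\Q,
\]
where each sign depends only on $|y_j|$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $(X,X')$ by a simplicial pair of dimension at most $k$. The map $r$ has a right homotopy inverse, which may be taken to be an embedding by general position. So we regard $X$ as a subpolyhedron of $M$ and $r$ as a retraction. Let $C$ be the complement of an open smooth regular neighborhood of $X'$, and choose $M_0\supseteq C$. The pair $(M,C)$ is $(n-k-1)$-connected. Hence the inclusion of $X$ is homotopic to a map $s:X\to C$, which satisfies (1) and is a homology isomorphism in degrees at most $k$. We treat $s$ as an inclusion and write $C/X$ for its cofibre.

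{\it (I). The stable type of $C/X$.}
As $C$ is stably parallelizable, Atiyah duality \cite{Ati61} gives a stable equivalence $C_+\simeq\Sigma^nD(C/\partial C)$ inducing Lefschetz duality. We have $C/\partial C\simeq M/X'$. Dualizing $r:M/X'\to X/X'$ gives a stable map
\begin{equation}\label{dualeq}
\Sigma^nD(\Sigma^3Y)\longrightarrow C_+\longrightarrow C/X.
\end{equation}
In degree $j$ it induces
\[
H^{n-j}(X,X')\stackrel{r^\ast}{\longrightarrow}H^{n-j}(M,X')\cong H_j(C)\longrightarrow\widetilde H_j(C/X).
\]
For $j\leq k$ the two outer groups vanish. For $j>k$ both arrows are isomorphisms. So \eqref{dualeq} is a stable equivalence.

{\it (II). The map $g'$.}
The cells of $\Sigma^3Y$ have dimensions between $3q+3$ and $6q+4$. By (I), the pair $(C,X)$ is $(n-6q-5)$-connected, and $C/X$ has the homotopy type of a complex of dimension at most $n-3q-3$. By the Freudenthal theorem $C/X\simeq\Sigma Y'$ for a finite suspension $Y'$, and the rational Hurewicz map of $\Sigma Y'$ is bijective in these dimensions.

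Let $\Phi$ be the homotopy fibre of $r:C\to X$. Since $s$ is a section, $\pi_\ast(\Phi)\to\pi_\ast(C,X)$ is an isomorphism. As $X$ is $(3q+2)$-connected, the Blakers-Massey theorem \cite[Proposition 4.28]{Hat02} shows that $\pi_j(C,X)\to\pi_j(C/X)$ is bijective for $j\leq n-3q-3$. Hence $\Phi\to C/X$ has a right homotopy inverse. Define $g'$ to be the resulting composite $\Sigma Y'\to\Phi\to C\subseteq M_0$. Then
\begin{equation}\label{geq}
r\circ g'\simeq\ast\qquad\text{and}\qquad g'_\ast(y'_j)=\pm\, r^\ast(u_j)\cap[M]\ \text{ in } H_\ast(M;\Q).
\end{equation}
The classes $y_j$ form a basis of $\widetilde H_\ast(M_0;\Q)$ in degrees at most $k$. By Poincar\'{e} duality, the classes $g'_\ast(y_j')$ form a basis in degrees above $k$. This proves (2).

{\it (III). The attaching map.}
By (2), $M_0$ is rationally a wedge of spheres, so $h_M$ is a linear combination of iterated Whitehead products of the $y_j$ and $y'_l$. By \eqref{geq}, the map $r$ is rationally the projection onto $\Sigma^3\Lambda$. Since $r\circ h_M$ is null homotopic, the products of $y_j$'s alone contribute zero.

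A product containing two classes $y'_l$ has dimension at least $2n-12q-7>n-1$. A product containing one $y'_l$ and at least two $y_j$ has dimension at least $1+(n-6q-4)+2(3q+2)=n+1$. The classes $y'_l$ themselves have dimension less than $n-1$. Therefore $h_M=\sum c_{jl}[y_j,y'_l]$. Up to signs depending on degrees, $(c_{jl})$ is the matrix of the cup product pairing of $M$ in the basis dual to $\{y_j,y'_l\}$. By \eqref{geq} we get $c_{jl}=\pm\delta_{jl}$.
\end{proof}

Let $\widetilde h:S^{n-2}\to\Omega M_0$ be the adjoint of $h_M$.

\begin{lemma}\label{taulemma}
If $\Sigma^\infty\Omega i_M$ has a right homotopy inverse at $p$, then there is a $p$-local stable map $\tau:\Omega M_0\to S^{n-2}$ such that $\tau\circ\widetilde h$ has degree one.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the mapping cone of $\Omega i_M$, with connecting map $\delta:\mathcal{C}\to\Sigma\Omega M_0$. The characteristic map of the top cell has an adjoint $(D^{n-1},S^{n-2})\to(\Omega M,\Omega M_0)$. This defines $\chi:S^{n-1}\to\mathcal{C}$ with $\delta\circ\chi\simeq\pm\Sigma\widetilde h$. The pinch map $M\to S^n$ induces $\mathcal{C}\to\Omega S^n$, and its composite with $\chi$ generates $\pi_{n-1}(\Omega S^n)$. Taking the adjoint gives a stable map $\epsilon:\mathcal{C}\to S^{n-1}$ such that $\epsilon\circ\chi$ has degree $\pm1$. By hypothesis, $\delta$ has a $p$-local stable left inverse $\delta'$. Take $\tau=\pm\Sigma^{-1}(\epsilon\circ\delta')$.
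\end{proof}

\begin{theorem}\label{obsthm}
If $g\circ\Sigma^3(\alpha\circ v^m)$ is null homotopic in $X$ for some $m\geq0$, then $\Sigma^\infty\Omega i_M$ has no right homotopy inverse at $p$. In particular, $h_M$ is not inert at $p$.
\end{theorem}

\begin{proof}
Suppose otherwise, and take $\tau$ from Lemma \ref{taulemma}. Let
\[
\mu:\Sigma^2\Lambda\wedge Y'\longrightarrow\Omega M_0
\]
be the Samelson product of the adjoints of $s\circ g$ and $g'$. Stably $Y'\simeq\Sigma^{n-4}DY$. Thus $\tau\circ\mu$ is a $p$-local stable map $\Lambda\wedge DY\to S^0$, and by duality it corresponds to a $p$-local stable map $\lambda:\Lambda\to Y$.

The adjoint of $s\circ g$ is null homotopic after composing with $\Sigma^2(\alpha\circ v^m)$. By naturality of the Samelson product, $\mu\circ(\Sigma^2(\alpha\circ v^m)\wedge 1)$ is null homotopic, and hence so is $\lambda\circ\alpha\circ v^m$. Proposition \ref{traceprop} gives $\tr A_i\in p\Z_{(p)}$ for the four blocks $A_i$ of $\lambda_\ast$.

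Rationally, the restriction of $\mu$ to the sphere indexed by $(y_j,y'_l)$ is adjoint to $\pm[y_j,y'_l]$. The degree of $\tau$ on this sphere is $\pm\langle u_l,\lambda_\ast y_j\rangle$. All signs depend only on degrees, so Lemma \ref{duallemma} (3) gives
\[
1=\deg(\tau\circ\widetilde h)=\sum_j\pm\langle u_j,\lambda_\ast y_j\rangle=\sum_{i=0}^{3}\pm\tr A_i\in p\Z_{(p)}.
\]
This is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Machines and finite complexes}
\label{sec: machine}

In this section, we construct an admissible complex from a Turing machine. We first record the computation in an infinite complex $W$, and then realize $\Sigma^3W$ as the homotopy fibre of a map of finite complexes.

\subsection{The graph of a machine}

A {\it two-stack machine} has two nonempty finite alphabets $\mathcal{A}_1$, $\mathcal{A}_2$ and a finite set of states, including an initial state $s_0$ and a different halting state $s_\infty$. Each state other than $s_\infty$ carries one instruction, of one of two kinds:
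\begin{itemize}
\item push a given letter onto a given stack, and pass to a given state;
\item pop the top letter of a given stack, and pass to a state depending on that letter.
\end{itemize}
No instruction leads to $s_0$. The machine starts at $s_0$ with empty stacks, and {\it halts} if it reaches $s_\infty$. By storing the two halves of the tape on the stacks, a Turing machine is effectively converted into a two-stack machine that halts exactly when it does, and takes at least as many steps \cite[Chapter 7]{HU79}.

Fix such a machine. Let $\mathcal{A}_3$ be its set of {\it transitions}: one for each push instruction, and one for each pop instruction and each letter it may read. Consider the product of free monoids
\[
\mathcal{A}=\mathcal{A}_1^\ast\times\mathcal{A}_2^\ast\times\mathcal{A}_3^\ast,
\]
with identity $\varnothing$, and write $|w|$ for the total length of $w\in\mathcal{A}$. The third factor will hold the history of the computation. To a transition $e$ from a state $s_e$ to a state $s'_e$ we assign the elements
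\[
(w_e,w'_e)=
\begin{cases}
(\varnothing,\ be) & \text{if $e$ pushes the letter $b$},\\
(b,\ ee) & \text{if $e$ pops the letter $b$}.
\end{cases}
\]
Thus $|w_e|\leq 1$ and $|w'_e|=2$. Let $\Gamma$ be the directed graph whose vertices are the pairs $(w,s)$, with $w\in\mathcal{A}$ and $s$ a state, and which has an edge
\[
(w,e):\ (ww_e,s_e)\longrightarrow(ww'_e,s'_e)
\]
for each $w\in\mathcal{A}$ and each transition $e$.

\begin{lemma}\label{graphlemma}
The component of $c_0=(\varnothing,s_0)$ in $\Gamma$ is a directed path $c_0\to c_1\to\cdots$, finite or infinite, which follows the computation of the machine. Only $c_0$ has state $s_0$, and the word of $c_j$ has length at least $j$. The path contains a vertex of state $s_\infty$ exactly when the machine halts, and this is then its last vertex.
\end{lemma}

\begin{proof}
The machine is deterministic, so at most one edge leaves each vertex. If an edge $(w,e)$ enters a vertex, then $e$ is the last letter of the third component of that vertex, and $w$ is found by cancellation. So at most one edge enters each vertex. No edge enters a vertex of state $s_0$ or leaves one of state $s_\infty$. Every edge increases the length, and acts on the first two components as the machine acts on its stacks. The lemma follows.
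\end{proof}

\subsection{A graph of Moore spaces}

Put $d=4q$ and $L=S^d\cup_{p^2}e^{d+1}$. For $i=1,2,3$, let $L_i$ be a wedge of copies of $L$ indexed by $\mathcal{A}_i$, and let $T_i=\bigvee_{j\geq0}L_i^{\wedge j}$. This is the free monoid on $L_i$ with respect to the smash product. Then $T=T_1\wedge T_2\wedge T_3$ is again such a monoid, and
\[
T=\bigvee_{w\in\mathcal{A}}L(w),\qquad L(w)=L^{\wedge|w|}.
\]
Its multiplication consists of homeomorphisms $L(w)\wedge L(w')\to L(ww')$ that shuffle the factors. Let $\beta_w:S^{d|w|}\to L(w)$ be the inclusion of the bottom cell.

Take copies $Q_{\rm in}$, $Q_{\rm out}$ of $Q$, and a copy $Q_s$ for each state $s$. Put
\[
Z=\Lambda\vee\bigvee_sQ_s,\qquad E=Q_{\rm in}\vee Q_{\rm out}\vee\bigvee_{e\in\mathcal{A}_3}(S^{2d}\wedge Q).
\]
Define $f_0,f_1:E\to T\wedge Z$ as follows, where $Z$ is identified with $L(\varnothing)\wedge Z$.
\begin{itemize}
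\item On $Q_{\rm in}$, the map $f_0$ is $\alpha$, and $f_1$ is the identity onto $Q_{s_0}$.
\item On $Q_{\rm out}$, the map $f_0$ is the identity onto $Q_{s_\infty}$, and $f_1$ is constant.
\item On the summand of a transition $e$, put $j=|w_e|$ and
\begin{align*}
f_0&=\beta_{w_e}\wedge v^{4(2-j)}:S^{dj}\wedge(S^{d(2-j)}\wedge Q)\longrightarrow L(w_e)\wedge Q_{s_e},\\
f_1&=\beta_{w'_e}\wedge 1:S^{2d}\wedge Q\longrightarrow L(w'_e)\wedge Q_{s'_e}.
\end{align*}
\end{itemize}
Extend $f_0$ and $f_1$ to maps of left $T$-spaces $T\wedge E\to T\wedge Z$, and attach a reduced cylinder along them:
\[
W=(T\wedge Z)\cup(T\wedge E\wedge I_+).
\]

Thus $W$ contains a space $W(c)=L(w)\wedge Q_s$ for each vertex $c=(w,s)$ of $\Gamma$, and a cylinder on $L(w)\wedge S^{2d}\wedge Q$ for each edge $(w,e)$. In addition, for each $w$ there is a cylinder joining $L(w)\wedge\Lambda$ to $W(w,s_0)$, and a cone on $W(w,s_\infty)$.

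\begin{lemma}\label{Wlemma}
The following hold:
\begin{itemize}
\item[(1).] if the machine does not halt, then $W$ retracts onto $\Lambda$;
\item[(2).] if it halts after $t$ steps, then $W$ is obtained from a subcomplex that retracts onto $\Lambda$ by attaching cells of dimension at least $t+4$;
\item[(3).] if it halts, then $\alpha\circ v^m$ is null homotopic in $W$ for some $m$.
\end{itemize}
\end{lemma}

\begin{proof}
The identity of $S^d\wedge Q$ has order $p$ if $p$ is odd and order $4$ if $p=2$ (see \cite{Nei10}). Hence $L\wedge Q\simeq(S^d\wedge Q)\vee(S^{d+1}\wedge Q)$, and $S^d\wedge Q\to L\wedge Q$ has a left homotopy inverse. Applying this twice, we see that $S^{2d}\wedge Q\to L\wedge L\wedge Q$ has a left homotopy inverse too.

Write the two ends of the cylinder of the edge $c_j\to c_{j+1}$ as
\[
W(c_j)\stackrel{a_j}{\longleftarrow}E_j\stackrel{b_j}{\longrightarrow}W(c_{j+1}).
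\]
By the previous paragraph, $b_j$ has a left homotopy inverse $b'_j$. Define $\psi_j:W(c_j)\to\Lambda$ by
\[
\psi_0=\alpha,\qquad\psi_{j+1}=\psi_j\circ a_j\circ b'_j.
\]
Then $\psi_{j+1}\circ b_j\simeq\psi_j\circ a_j$. Let $\psi:T\wedge Z\to\Lambda$ be the identity on $\Lambda$, be $\psi_j$ on $W(c_j)$, and be constant on every other wedge summand. It extends over the cylinder joining $\Lambda$ to $W(c_0)$, and over the cylinders on the $E_j$. By Lemma \ref{graphlemma}, $\psi$ is constant on the ends of all the other cylinders and cones, with one exception. This is the cone on $W(c_t)$ when the machine halts after $t$ steps. The cells of that cone have dimension at least $dt+6q$. This proves (1) and (2).

For (3), let $l_j$ be the length of the word of $c_j$. Let $\gamma_j:S^{dl_j}\wedge Q\to W(c_j)\subset W$ be induced by the inclusion of the bottom cell. Restricting the cylinder of an edge $(w,e)$ to the bottom cell of $L(w)$ gives
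\[
\gamma_{j+1}\simeq\gamma_j\circ v^{4(l_{j+1}-l_j)}.
\]
Here the shuffles of the even spheres $S^d$ are homotopic to the identity. Now $\gamma_0\simeq\alpha$ in $W$, while $\gamma_t$ is null homotopic because of the cone. Therefore $\alpha\circ v^{4l_t}$ is null homotopic in $W$.
\end{proof}

\subsection{Realization as a homotopy fibre}

\begin{proposition}\label{Xprop}
There is an admissible complex $X$ and a homotopy fibration with a section
\[
\Sigma^3W\longrightarrow X\longrightarrow B=\Sigma L_1\times\Sigma L_2\times\Sigma L_3,
\]
such that the fibre inclusion restricts to $g$ on $\Sigma^3\Lambda$. Moreover, a finite simplicial complex of dimension at most $k$ that is homotopy equivalent to $X$ can be computed from the machine.
\end{proposition}

\begin{proof}
{\it (I). An action of a monoid.}
Let $\mathcal{M}_i$ be the James construction on $L_i$, and let $\mathcal{M}=\mathcal{M}_1\times\mathcal{M}_2\times\mathcal{M}_3$. This is a connected topological monoid, and the natural map $B\to B\mathcal{M}$ is a homotopy equivalence.

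Fix a right homotopy inverse $\xi:S^1\wedge L\to S^1\wedge L_+$ of the projection. Using it on each wedge summand gives $\xi:S^1\wedge L_i\to S^1\wedge(L_i)_+$. Consider the composite
\[
(\mathcal{M}_i)_+\wedge S^1\wedge L_i\stackrel{1\wedge\xi}{\longrightarrow}(\mathcal{M}_i)_+\wedge S^1\wedge(L_i)_+\longrightarrow(\mathcal{M}_i)_+\wedge S^1,
\]
where the second map sends $m\wedge t\wedge x$ to $mx\wedge t$. As $T_i$ is free, this defines a strict right action of $T_i$ on $(\mathcal{M}_i)_+\wedge S^1$, which commutes with the left action of $\mathcal{M}_i$. Smashing the three cases together, we obtain commuting actions of $\mathcal{M}$ on the left and of $T$ on the right of
\[
\mathcal{F}=\mathcal{M}_+\wedge S^3.
\]

The unit of $\mathcal{M}$ gives a map $S^3\to\mathcal{F}$, which extends to a map of right $T$-spaces $\Theta:S^3\wedge T\to\mathcal{F}$. With field coefficients, the $i$-th smash factor of $\Theta$ sends a tensor $x_1\otimes\cdots\otimes x_j$ of classes in $\widetilde H_\ast(L_i)$ to the Pontryagin product $\pm x_1\cdots x_j$. By the Bott-Samelson theorem, $H_\ast(\mathcal{M}_i)$ is the tensor algebra on $\widetilde H_\ast(L_i)$. So $\Theta$ is a homology isomorphism over every field, and hence a homotopy equivalence.

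Define the pointed left $\mathcal{M}$-space
\[
\mathcal{W}=(\mathcal{F}\wedge Z)\cup(\mathcal{F}\wedge E\wedge I_+),
\]
where the two ends are attached by the composites
\[
\mathcal{F}\wedge E\stackrel{1\wedge f_\varepsilon}{\longrightarrow}\mathcal{F}\wedge T\wedge Z\longrightarrow\mathcal{F}\wedge Z,\qquad\varepsilon=0,1.
\]
Since $\Theta$ is $T$-equivariant, it commutes strictly with the attaching maps. By the gluing lemma it induces a homotopy equivalence $\Sigma^3W\to\mathcal{W}$.

{\it (II). The Borel construction.}
For a left $\mathcal{M}$-space $N$, write $N_{h\mathcal{M}}$ for the bar construction $B(\ast,\mathcal{M},N)$. As $\mathcal{M}$ is connected, $N_{h\mathcal{M}}\to B\mathcal{M}$ is a quasifibration with fibre $N$ \cite[Theorem 7.6]{May75}. For $N=\mathcal{W}$ the basepoint provides a section.

For a pointed complex $A$, the $\mathcal{M}$-space $\mathcal{M}_+\wedge A$ is the pushout of $\ast\leftarrow\mathcal{M}\to\mathcal{M}\times A$. The bar construction preserves pushouts, so the natural map $B\vee A\to(\mathcal{M}_+\wedge A)_{h\mathcal{M}}$ is a homotopy equivalence. Applying this to the pushout that defines $\mathcal{W}$ gives
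\begin{equation}\label{Xeq}
\mathcal{W}_{h\mathcal{M}}\simeq X:=(B\vee\Sigma^3Z)\cup(\Sigma^3E\wedge I_+).
\end{equation}
The two ends are attached by cellular approximations of
\[
\Sigma^3E\stackrel{\Sigma^3f_\varepsilon}{\longrightarrow}S^3\wedge T\wedge Z\stackrel{\Theta\wedge1}{\longrightarrow}\mathcal{F}\wedge Z\longrightarrow(\mathcal{F}\wedge Z)_{h\mathcal{M}}\simeq B\vee\Sigma^3Z.
\]
On $\Sigma^3Q_{\rm in}$ these maps are $\Sigma^3\alpha$ and the inclusion of $\Sigma^3Q_{s_0}$. On the other summands they take values in $B\vee\bigvee_s\Sigma^3Q_s$. Let $X'$ be the union of the latter space with the cylinders on those summands. Its reduced homology is $p$-torsion.

Apart from the basepoint, the cells of $X$ have dimension at least $3q+3$. The space $B$ has dimension $12q+6\leq k$, and the largest cylinders have dimension $3+2d+6q+1=k$. So $X$ is admissible, and we have the required fibration.

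{\it (III). Computability.}
Each of the words $w_e$ and $w'_e$ uses at most one letter of each alphabet, possibly repeated. The constructions above are natural for inclusions of alphabets and of wedge summands. Hence each attaching map for a transition factors as
\[
\Sigma^{3+2d}Q\longrightarrow(\Sigma L\times\Sigma L\times\Sigma L)\vee\Sigma^3Q\longrightarrow B\vee\Sigma^3Z.
\]
The second map is the inclusion given by a choice of three letters and a state. The first depends only on the kind of instruction, the number of the stack and $\varepsilon$. It therefore belongs to a finite list that is independent of the machine.

Fix, once and for all, ordered triangulations of $\Sigma L$, $\Sigma^3Q$ and $\Sigma^3\Lambda$, and pointed simplicial approximations of $\Sigma^3\alpha$ and of the maps in this list. Given a machine, triangulate $B\vee\Sigma^3Z$, attach the simplicial mapping cylinders prescribed by \eqref{Xeq}, and cone off the loop traced by the basepoint in each cylinder. This is an effective procedure, and the result has dimension at most $k$.
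\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Undecidability}
\label{sec: proof}

In this section, we combine the two criteria with Proposition \ref{Xprop}.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Convert $\mathsf{T}$ into a two-stack machine, and compute the simplicial complex $X$ of Proposition \ref{Xprop}. As $n\geq 2k+2$, placing its vertices at rational points of the moment curve embeds $X$ linearly in $\mathbb{R}^{n+1}$. Triangulate a large cube so that a subdivision of $X$ is a subcomplex of its interior. Let $\mathcal{N}$ be the second derived neighborhood of $X$, and put $M=\partial\mathcal{N}$. All these steps are effective.

The regular neighborhood $\mathcal{N}$ is homeomorphic to a smooth codimension zero submanifold of $\mathbb{R}^{n+1}$ \cite{Hir62}. So $M$ is homeomorphic to a smooth hypersurface, which is stably parallelizable. Since $\mathcal{N}-X$ deformation retracts onto $M$, general position shows that $r:M\to\mathcal{N}\simeq X$ is $(n-k)$-connected. Thus $M$ is simply connected and Section \ref{sec: boundary} applies.

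Let $S$ be one of the spheres of $\Sigma^3\Lambda$. The restriction of $s\circ g$ to $S$ is homotopic to a smooth embedding in $M$. The fibration of Proposition \ref{Xprop} has a section, so $\Omega\Sigma^3W\to\Omega X$ has a left homotopy inverse $\theta$.

(1). If $\mathsf{T}$ does not halt, Lemma \ref{Wlemma} (1) gives a retraction $\Sigma^3W\to S$. The composite
\[
\Omega M\stackrel{\Omega r}{\longrightarrow}\Omega X\stackrel{\theta}{\longrightarrow}\Omega\Sigma^3W\longrightarrow\Omega S
\]
is a left homotopy inverse of $\Omega S\to\Omega M$. By Theorem \ref{spherethmintro}, $h_M$ is inert.

(2). If $\mathsf{T}$ halts, Lemma \ref{Wlemma} (3) shows that $g\circ\Sigma^3(\alpha\circ v^m)$ is null homotopic for some $m$, because $g$ factors through $\Sigma^3W$. Now apply Theorem \ref{obsthm}.

(3). By (1) we may suppose that the two-stack machine halts, after $t'\geq t$ steps. Let $S[t'+2]$ be the Postnikov section of $S$ with homotopy groups in degrees at most $t'+2$. By Lemma \ref{Wlemma} (2), the map $S\to S[t'+2]$ extends over $\Sigma^3W$. Composing the loop of this extension with $\theta\circ\Omega r$ gives a map to which Theorem \ref{spherethm} applies with $\ell=t'+1$.

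(4). Away from $p$ the map $g$ is an equivalence, so $S$ is a retract of $M$. The local case of Theorem \ref{spherethm} shows that $h_M$ is inert away from $p$. The rational homotopy type of $M$ is given by Lemma \ref{duallemma}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undeccor}]
By Theorem \ref{mainthm} (1) and (2), an algorithm for either problem would decide whether a Turing machine halts on the blank tape. No such algorithm exists. For the integral statement take $p=3$, so that $28q+10=122$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{latecor}]
Take $p=3$. Let $N(\mathsf{T})$ be the number of simplices of $M(\mathsf{T})$. If (1) failed for $f$, then by Theorem \ref{mainthm} (2) and (3) every halting machine $\mathsf{T}$ would halt in fewer than $f(N(\mathsf{T}))$ steps. This would solve the halting problem.

For (2), let $\mathsf{T}$ search for a contradiction in ZFC. The proof of Theorem \ref{mainthm} is carried out in ZFC, and shows that $h_{M(\mathsf{T})}$ is inert if and only if ZFC is consistent. G\"{o}del's second incompleteness theorem completes the proof.
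\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}
\label{sec: prob}

We have not tried to minimize the constants in Theorem \ref{mainthm}.

\begin{problem}
What is the least dimension in which inertness at $p$ is undecidable for simply connected closed manifolds?
\end{problem}

For the manifolds $M(\mathsf{T})$, inertness is equivalent to its stable version.

\begin{problem}
Let $M$ be any simply connected closed manifold such that $\Sigma^\infty\Omega i_M$ has a right homotopy inverse. Must $h_M$ be inert?
\end{problem}

Our manifolds are rationally hyperbolic, and their construction uses torsion in an essential way. The case of flag manifolds raised in \cite[Problem 15.10]{Hua24} is therefore not affected by our results.

\begin{problem}
Is inertness decidable for manifolds with torsion free homology, or for homogeneous spaces of compact Lie groups?
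\end{problem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
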